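\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Nonlinear eigenvalues and Stokes data\protect\\ of algebraic families of polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P(z,\lambda)$ be a complex polynomial which is monic of even degree in $z$. We prove that the equation $y''=P(z,\lambda)y$ on the real line has infinitely many eigenvalues $\lambda$, unless a translation of $z$ removes $\lambda$ or the equation is solvable by quadratures for every $\lambda$. This follows from a description of the zeros of all spectral determinants along an algebraic curve of potentials, with no assumption on the turning points. We also show that an eigenvalue depending algebraically on a coupling constant forces solvability by quadratures in degree at most seven, but not in degree eight.
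\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Eigenvalues of polynomial pencils}

The subject of this paper is the equation
\begin{equation}\label{eqn:pencil}
y''(z)=P(z,\lambda)y(z),
\end{equation}
where $P$ is a complex polynomial, monic of even degree $d\geq2$ in $z$. A complex number $\lambda$ is an \emph{eigenvalue} if there is a nonzero solution in $L^2(\mathbb{R})$. When $\lambda$ enters nonlinearly, the existence of even one eigenvalue is a problem.

This problem has been studied mainly because such eigenvalues obstruct analytic hypoellipticity. Pham The Lai and Robert~\cite{PR} and Christ~\cite{Christ92} proved existence for $P=(z^m-\lambda)^2$ with $m\geq2$. Trace methods treat further pencils of the form $(V(z)-\lambda)^2$, also in several variables~\cite{CHL,HRW}. For $P=W^2$, with $W(z,\lambda)$ real and homogeneous, Christ conjectured that eigenvalues exist whenever $W$ is not a power of a linear form, and he proved this for generic $W$ (\cite{Christ96}, Conjecture~1.5 and Theorem~1.6). Here we consider an arbitrary $P$.

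There are two evident ways for existence to fail. First, $\lambda$ may disappear after a translation of $z$. Translations do not change the eigenvalues, so we normalize
\begin{equation}\label{eqn:normalized}
P=z^d+c_{d-2}z^{d-2}+\dots+c_1z+c_0.
\end{equation}
Second, the equation may be integrable. We call a polynomial~\eqref{eqn:normalized} \emph{elementary} if $y''=Py$ has a nonzero solution $fe^g$ with $f$ and $g$ polynomials. This is equivalent to solvability by quadratures (see~\cite{ABV}). For example, if $P=(z^2+\lambda)^2+2z$, then the solution $\exp(z^3/3+\lambda z)$ decays at $-\infty$ and grows at $+\infty$, so there are no eigenvalues. Our first result says that there is no other obstruction.

\begin{theorem}\label{thm:pencil}
Let $P$ be given by~\eqref{eqn:normalized}, where $d$ is even and the $c_i\in\mathbb{C}[\lambda]$ are not all constant. Suppose that $P(\cdot,\lambda)$ is not elementary for at least one $\lambda$. Then~\eqref{eqn:pencil} has infinitely many eigenvalues. More precisely, either every complex number is an eigenvalue, or the number of eigenvalues with $|\lambda|\leq\rho$ is asymptotic to
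\[
\kappa\rho^{\alpha(d+2)/2},\qquad \alpha=\max_i\frac{\deg c_i}{d-i},
\]
for some $\kappa>0$.
\end{theorem}

Eigenvalues are counted here with their multiplicities as zeros of the spectral determinant defined below. A square is never elementary, so we obtain Christ's conjecture without the assumptions of reality and homogeneity.

\begin{corollary}\label{cor:square}
Let $W(z,\lambda)$ be a complex polynomial which is monic of degree $m$ in $z$, has no term in $z^{m-1}$, and depends on $\lambda$. Then $y''=W^2y$ has infinitely many eigenvalues.
\end{corollary}

\subsection{Stokes data along an algebraic curve}

From now on $d\geq2$ may have either parity, and we put $N=d+2$. Let $\mathcal{P}\cong\mathbb{C}^{d-1}$ be the space of polynomials~\eqref{eqn:normalized}. For $l\in\mathbb{Z}/N\mathbb{Z}$, Sibuya~\cite{Sibuya} constructed a solution $Y_l$ of $y''=Py$, holomorphic in $P$, which decays in the Stokes sector
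\[
\mathscr{S}_l=\{z:|\arg z-2\pi l/N|<\pi/N\}.
\]
The \emph{spectral determinant} $D_{jk}=Y_jY_k'-Y_j'Y_k$ is an entire function on $\mathcal{P}$. It vanishes exactly when a nonzero solution decays in both $\mathscr{S}_j$ and $\mathscr{S}_k$. The problem on the real line corresponds to $D_{0,N/2}$, and the $D_{j,j+2}$ are the Stokes multipliers up to nonvanishing factors.

By an \emph{algebraic family} we mean a nonconstant morphism $t\mapsto P_t$ from a smooth irreducible affine curve $C$ to $\mathcal{P}$.

\begin{theorem}\label{thm:main}
Suppose that some member of an algebraic family is not elementary. Then there is a divisor $n\geq4$ of $N$ such that the function $t\mapsto D_{jk}(P_t)$
\begin{enumerate}
\item vanishes identically if $k-j\equiv0\pmod n$;
\item has no zeros if $k-j\equiv\pm1\pmod n$;
\item has an infinite discrete set of zeros in all other cases.
\end{enumerate}
Moreover, if $n<N$, then $n\geq5$.
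\end{theorem}

When the zeros of $P_t$ stay apart after rescaling, the asymptotics of $D_{jk}$ are given by classical WKB theory (\cite{EF,Sibuya}; see also~\cite{Shapiro}). In general the zeros collide in clusters. The determinant is then a sum of exponentials whose coefficients are unknown functions, and these functions can vanish. We do not compute them. We show instead that their pattern of vanishing is independent of the direction in which $t$ tends to infinity. This forces either an elementary solution or a polynomial covering of quadratic differentials, whose degree is $N/n$.

\subsection{Algebraic eigenvalues}

Suppose that an eigenvalue $E$ of a polynomial potential $V$ is an algebraic function of a coupling constant. Unless it is constant up to translation, $V-E$ then traces out an algebraic family on which a spectral determinant vanishes. The familiar examples are the quasi-exactly solvable sextic and quartic oscillators~\cite{Turbiner,BB}, which are elementary. Eremenko and Gabrielov~\cite{EG1,EG2} determined the irreducible components of the spectral loci of the cubic and even quartic oscillators, and their results exclude algebraic eigenvalues in those two cases. It is natural to ask whether elementary solutions account for all algebraic eigenvalues. The answer changes in degree eight.

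\begin{theorem}\label{thm:algebraic}\mbox{}
\begin{enumerate}
\item Let $j\neq k$ and $\gcd(k-j,N)\leq4$. If $D_{jk}$ vanishes on an algebraic family, then every member of the family is elementary. This applies to all $j\neq k$ if $d\leq7$ or $d+2$ is prime, and to the Stokes multipliers in every degree.
\item Let $W$ be an even monic polynomial of degree $2m$ with $W(0)=0$. Then
\[
P=W^2+W'+W/z
\]
is not elementary, and $D_{l,l+N/2}(P)=0$ for all $l$. In particular, every $\lambda$ is an eigenvalue for $P=(z^4+\lambda z^2)^2+5z^3+3\lambda z$.
\end{enumerate}
\end{theorem}

For $m=1$, part~2 gives the single potential $z^4+3z$, which occurs in work of Bender and Wang~\cite{BW}.

We leave two questions aside. We do not classify the families with $n<N$. We also do not study elementary families in which $y=fe^g$ grows in both $\mathscr{S}_j$ and $\mathscr{S}_k$. There the eigenvalues are the zeros of the explicit integral $\int y^{-2}dz$.

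\subsection{Organization}

Section~\ref{sec:differentials} collects facts about polynomial quadratic differentials with zeros of any order. In Section~\ref{sec:solutions}, we attach solutions to the trajectories leaving these zeros and compare them across walls. Section~\ref{sec:coincidences} contains the main argument, which determines when two subdominant solutions can be proportional throughout a family. In Section~\ref{sec:zeros}, we count zeros and deduce the results stated above.

\section{Polynomial quadratic differentials}
\label{sec:differentials}

\subsection{Trajectories and their labels}

Let $Q$ be a monic polynomial of degree $d$ with at least two distinct zeros. The metric $|Q|^{1/2}|dx|$ on $\mathbb{C}$ is flat away from the zeros. At a zero $p$ of order $M_p-2$ it has cone angle $M_p\pi$. A \emph{saddle connection} is a straight segment between zeros with no zero in its interior.

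For $\theta\in\mathbb{R}$, a \emph{$\theta$-trajectory} is a curve along which $e^{-i\theta}\sqrt{Q}\,dx$ is real. If it tends to infinity, then
\[
\arg x\rightarrow\frac2N(\theta+\pi l)
\]
for some $l\in\mathbb{Z}/N\mathbb{Z}$, which we call the \emph{label} of this end of the trajectory. Replacing $\theta$ by $\theta+\pi$ preserves the trajectories and lowers every label by one.

\begin{definition}
A \emph{prong} is a pair $(p,a)$ where $p$ is a zero and $a\in\mathbb{Z}/M_p\mathbb{Z}$. We denote the $\theta$-trajectories leaving $p$ by $\gamma_{p,a}(\theta)$. They are numbered counterclockwise, with initial directions continuous in $\theta\in\mathbb{R}$, so that $\gamma_{p,a}(\theta+\pi)=\gamma_{p,a+1}(\theta)$. We say that $(p,a)$ \emph{faces} $(q,b)$ at $\theta_0$ if $\gamma_{p,a}(\theta_0)$ and $\gamma_{q,b}(\theta_0)$ are the two orientations of one saddle connection. Such a $\theta_0$ is called a \emph{wall}. A \emph{chamber} is a component of the complement of the walls in $\mathbb{R}$.
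\end{definition}

Note that if $(p,a)$ faces $(q,b)$ at $\theta_0$, then $(p,a+i)$ faces $(q,b+i)$ at $\theta_0-\pi i$ for every integer $i$. We will use the following standard facts.

\begin{proposition}[\cite{Strebel,EF}]\label{prop:standard}\mbox{}
\begin{enumerate}
\item Any two points are joined by a unique geodesic, and geodesics have no self-intersections. Hence there are finitely many saddle connections, each has distinct endpoints, and together they connect all the zeros.
\item If $\theta$ is not a wall, then the $\gamma_{p,a}(\theta)$ tend to infinity. Those leaving a given zero have distinct labels, occurring in counterclockwise order.
\item These rays cut the plane into strips and $N$ half planes. Each boundary line of such a region consists of two consecutive rays leaving one zero. For each $l$, there is exactly one half plane whose boundary rays have labels $l$ and $l+1$.
\end{enumerate}
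\end{proposition}

The walls therefore form a nonempty discrete set of period $\pi$, and every chamber $I$ has length at most $\pi$. The label of $\gamma_{p,a}(\theta)$ is locally constant as long as this trajectory is not a saddle connection. We denote its value on $I$ by $l_I(p,a)$.

The rays $\gamma_{p,a}(\theta)$ with $\theta\in I$ sweep out an open set $\Gamma_I(p,a)$ free of zeros. On this set we put $S_{p,a}(x)=\int_p^x\sqrt{Q}\,dx$, choosing the sign so that $e^{-i\theta}S_{p,a}>0$ on $\gamma_{p,a}(\theta)$. This coordinate identifies $\Gamma_I(p,a)$ with the convex sector $\{\arg S\in I\}$.

\subsection{Strips and walls}

For $\theta\in I$, let $U_\theta(p,a)$ be the region between $\gamma_{p,a}(\theta)$ and $\gamma_{p,a+1}(\theta)$. The coordinate $S_{p,a}$ extends to it. A strip has two names, $U_\theta(p,a)=U_\theta(q,b)$, and then
\begin{equation}\label{eqn:striplabels}
l_I(p,a)=l_I(q,b+1),\qquad l_I(p,a+1)=l_I(q,b).
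\end{equation}
The segment from $p$ to $q$ across the strip is its \emph{diagonal}. It equals $\gamma_{p,a}(\theta_0)$ for some $\theta_0\in(\theta,\theta+\pi)$, and $(p,a)$ faces $(q,b)$ at $\theta_0$. If the diagonal has length $L$, we call $Z=Le^{i\theta_0}$ the \emph{period} of the strip. The height of the strip is $\Im(e^{-i\theta}Z)>0$. Since the plane is connected, so is the graph whose vertices are the zeros and whose edges are the strips.

\begin{lemma}\label{lem:thin}
Suppose $(p,a)$ faces $(q,b)$ at $\theta_0$. Then $U_\theta(p,a)=U_\theta(q,b)$ for $\theta$ slightly less than $\theta_0$, and $U_\theta(p,a-1)=U_\theta(q,b-1)$ for $\theta$ slightly greater than $\theta_0$. In both cases the given saddle connection is the diagonal.
\end{lemma}

\begin{proof}
In the first case the saddle connection, of length $L$, enters $U_\theta(p,a)$. This region contains no zero, so it is a strip of height at most $L\sin(\theta_0-\theta)$. There are only finitely many possible diagonals. For $\theta$ close to $\theta_0$, the only one with such a small height is $\gamma_{p,a}(\theta_0)$. The second case is symmetric.
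\end{proof}

\begin{lemma}\label{lem:crossing}
If $k-j\not\equiv0,\pm1\pmod N$, then there is a chamber in which no zero has both a prong with label $j$ and a prong with label $k$.
\end{lemma}

\begin{proof}
Take any strip. Each of its two zeros has a third prong, so the labels of its ends are distinct and not adjacent. Write them as $l$ and $l+h$ with $2\leq h\leq N/2$. After interchanging $j$ and $k$ if necessary, we may represent them by integers with $2\leq k-j\leq N/2$. By adding a multiple of $\pi$ to $\theta$, we can arrange that $l=k-1$. Then
\[
j<l<k<l+h<j+N.
\]
A trajectory inside the strip now separates the rays with label $j$ from those with label $k$.
\end{proof}

\section{Subdominant solutions at an end of the family}
\label{sec:solutions}

\subsection{Colors and rescaling}

We recall the precise properties of Sibuya's solutions (\cite{Sibuya}, Chapter~2). The function $Y_l(z,P)$ is entire in $(z,P)$. On closed subsectors of $|\arg z-2\pi l/N|<3\pi/N$, both $Y_l$ and $Y_l'$ are nonzero for large $|z|$, and their logarithms are asymptotic to $-\frac2N(e^{-2\pi il/N}z)^{N/2}$. In particular, $Y_l$ and $Y_{l+1}$ are independent, and every solution not proportional to $Y_l$ grows exponentially in $\mathscr{S}_l$.

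\begin{lemma}\label{lem:elementary}
A polynomial $P\in\mathcal{P}$ is elementary if and only if $N$ is even and some nonzero solution decays in every second Stokes sector.
\end{lemma}

\begin{proof}
If $fe^g$ is a solution, then $g$ has leading term $\pm\frac2Nz^{N/2}$. Conversely, for a solution decaying in every second sector, the asymptotics above cover all directions. It therefore has finite order and finitely many zeros, and we apply Hadamard's theorem.
\end{proof}

Now fix an algebraic family.

\begin{definition}
Two labels $j$ and $k$ have the same \emph{color} if $D_{jk}(P_t)=0$ for all $t\in C$.
\end{definition}

This is an equivalence relation, and it can be tested on any nonempty open subset of $C$.

An \emph{end} of the family is a puncture of $C$ at which some coefficient $c_i$ has a pole. Choose an end and a local coordinate $1/\tau$ there. Let $\deg c_i$ denote the exponent of the leading power of $\tau$ in $c_i$, and put
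\[
\alpha=\max_i\frac{\deg c_i}{d-i}>0,\qquad s=\tau^\alpha,\qquad \zeta=s^{N/2}=re^{-i\phi}.
\]
We work on the Riemann surface of the logarithm, so that $\phi$ ranges over $\mathbb{R}$. The substitution $z=sx$ gives
\begin{equation}\label{eqn:rescaled}
u''=\zeta^2Q_\zeta(x)u,\qquad Q_\zeta(x)=s^{-d}P_t(sx).
\end{equation}
As $r\rightarrow\infty$, the polynomial $Q_\zeta$ tends to some $Q\in\mathcal{P}$ other than $x^d$. Thus $Q$ has at least two distinct zeros, and Section~\ref{sec:differentials} applies to it. The \emph{color of a prong} in a chamber is the color of its label.

We write $u_l(x,\zeta)=Y_l(sx,P_t)$. For solutions of~\eqref{eqn:rescaled}, set
\[
\|u\|_x=\big(|u(x)|^2+|u'(x)/\zeta|^2\big)^{1/2},\qquad u\wedge v=(uv'-u'v)/\zeta.
\]
Then $|u\wedge v|\leq\|u\|_x\|v\|_x$. For $x$ and $x'$ in a fixed disk and $u\neq0$, Gronwall's inequality gives
\begin{equation}\label{eqn:gronwall}
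\big|\log\|u\|_x-\log\|u\|_{x'}\big|\leq \mathrm{const}\cdot r|x-x'|.
\end{equation}

\begin{lemma}\label{lem:wkb}
Let $\gamma$ be a $\theta$-trajectory running from a point $x$ to infinity, with label $l$, and suppose that $Q\neq0$ on $\gamma$ and at $x$. Choose $\sqrt Q$ so that $e^{-i\theta}\sqrt{Q}\,dx>0$ along $\gamma$. Then for $|\phi-\theta|<\pi/2$ we have
\[
u_l'(x)/u_l(x)=-\zeta\sqrt{Q(x)}\,(1+o(1))
\]
as $r\rightarrow\infty$, locally uniformly in $x$ and $\phi$.
\end{lemma}

\begin{proof}
On $\gamma$ we have $|Q|\asymp(1+|x|)^d$, so $Q_\zeta/Q\rightarrow1$ uniformly. Hence $\Re(\zeta\int\sqrt{Q_\zeta}\,dx)$ increases along $\gamma$ for large $r$. Also $\int_\gamma|Q_\zeta^{-1/4}(Q_\zeta^{-1/4})''\,dx|$ is bounded. The Liouville--Green theorem (\cite{Olver}, Chapter~6, Theorem~11.1) gives a solution
\[
Q_\zeta^{-1/4}\exp\Big(-\zeta\int\sqrt{Q_\zeta}\,dx\Big)\big(1+O(1/r)\big)
\]
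on $\gamma$, with the corresponding estimate for its derivative. This solution decays along $\gamma$. Since $\arg(sx)\rightarrow\frac2N(\theta-\phi+\pi l)$, which is a direction inside $\mathscr{S}_l$, it is a multiple of $u_l$. The bounds are uniform for nearby parallel rays.
\end{proof}

\subsection{Functions of subexponential growth}

For a chamber $I=(\theta_1,\theta_2)$, put $\widehat{I}=(\theta_1-\pi/2,\theta_2+\pi/2)$. The essential point is that $\widehat{I}$ has length greater than $\pi$. Estimates \emph{on $\widehat{I}$} are understood as $r\rightarrow\infty$, locally uniformly in $\phi\in\widehat{I}$.

\begin{definition}
Let $\mathcal{A}_I$ be the ring of germs of functions $f(\zeta)$ which are holomorphic for large $r$ over each compact subinterval of $\widehat{I}$ and satisfy $\log|f|\leq o(r)$ on $\widehat{I}$. We write $\doteq$ for equality up to multiplication by a unit of $\mathcal{A}_I$.
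\end{definition}

This ring is an integral domain, and its units are the functions with $\log|f|=o(r)$. The next lemma is a form of Watson's uniqueness theorem.

\begin{lemma}\label{lem:watson}\mbox{}
\begin{enumerate}
\item If $f\in\mathcal{A}_I$ is nonzero, then $\int_K\big|\log|f(re^{-i\phi})|\big|\,d\phi=o(r)$ for every compact interval $K\subset\widehat{I}$. In particular, $f$ is not exponentially small on any interval of directions.
\item Let $F=\sum_{Z\in E}f_Ze^{\zeta Z}$, where $E\subset\mathbb{C}$ is finite and nonempty and the $f_Z\in\mathcal{A}_I$ are nonzero. Then
\[
T^{-1}\log|F(T\zeta)|\rightarrow\max_{Z\in E}\Re(\zeta Z)\qquad(T\rightarrow+\infty)
\]
in $L^1_{\mathrm{loc}}$ on the sector $\phi\in\widehat{I}$. In particular, distinct exponentials $e^{\zeta Z}$ are linearly independent over $\mathcal{A}_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed interval in $\widehat{I}$ of length $\beta\pi$, with $\beta>1$, containing $K$ in its interior. A rotation and the power $1/\beta$ turn $f$ into a function $g(\eta)$, holomorphic for $\Re\eta\geq0$ and $|\eta|\geq\rho_0$, with $\log|g|\leq o(|\eta|^\beta)$. Carleman's formula (\cite{Titchmarsh}, Section~3.7) gives
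\[
\frac1{\pi\rho}\int_{-\pi/2}^{\pi/2}\log|g(\rho e^{i\omega})|\cos\omega\,d\omega
+\frac1{2\pi}\int_{\rho_0}^\rho\Big(\frac1{v^2}-\frac1{\rho^2}\Big)\log|g(iv)g(-iv)|\,dv\geq-O(1).
\]
Since $\beta>1$, the second term is at most $o(\rho^{\beta-1})$. The first integral is therefore at least $-o(\rho^\beta)$. Together with the upper bound on $\log|g|$, this proves part~1.

In part~2, one exponential strictly dominates away from finitely many rays. By part~1, the convergence holds locally in measure. The functions on the left are subharmonic and locally bounded above, so it holds in $L^1_{\mathrm{loc}}$ by the compactness theorem for such families (\cite{Hormander}, Theorem~4.1.9).
\end{proof}

\subsection{The solutions attached to the prongs}

The following proposition takes the place of a connection formula at a cluster of turning points. Part~2 rests on the independence of the solutions decaying at the two ends of a trajectory. For simple zeros, this is the property used in~\cite{GMN,Allegretti} to obtain cluster coordinates from Stokes data.

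\begin{proposition}\label{prop:frames}
Fix a chamber $I$. For each prong there is a solution $\psi_{p,a}$, equal to $u_{l_I(p,a)}$ times a nonvanishing holomorphic function of $\zeta$, with the following properties.
\begin{enumerate}
\item $\log\|\psi_{p,a}\|_p=o(r)$ on $\widehat{I}$.
\item $\psi_{p,a}\wedge\psi_{p,a+1}$ is a unit of $\mathcal{A}_I$.
\item If $U_\theta(p,a)=U_\theta(q,b)$ is a strip with period $Z$, where $\theta\in I$, then
\[
\psi_{p,a}\doteq e^{-\zeta Z}\psi_{q,b+1},\qquad \psi_{p,a+1}\doteq e^{\zeta Z}\psi_{q,b}.
\]
\item The prongs at any zero have at least three colors.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $l=l_I(p,a)$. For every $\theta\in I$, each point of $\Gamma_I(p,a)$ is the start of a $\theta$-trajectory which stays in this sector and has label $l$. Lemma~\ref{lem:wkb} therefore gives $u_l'/u_l=-\zeta S_{p,a}'(1+o(1))$ on $\widehat{I}$. Choose $x_0\in\Gamma_I(p,a)$ and set $\psi_{p,a}=e^{-\zeta S_{p,a}(x_0)}u_l/u_l(x_0)$. Then
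\begin{equation}\label{eqn:size}
\log\|\psi_{p,a}\|_x=-\Re\big(\zeta S_{p,a}(x)\big)+o(r),\qquad x\in\Gamma_I(p,a).
\end{equation}
Letting $x\rightarrow p$ and using~\eqref{eqn:gronwall}, we get part~1.

Next take $\theta\in I$ and $x\in U_\theta(p,a)$. The two ends of the $\theta$-trajectory through $x$ have labels $l_I(p,a)$ and $l_I(p,a+1)$. For $|\phi-\theta|<\pi/2$, the logarithmic derivatives of $\psi_{p,a}$ and $\psi_{p,a+1}$ at $x$ are thus asymptotic to the two values of $\zeta\sqrt{Q(x)}$. It follows that $|\psi_{p,a}\wedge\psi_{p,a+1}|\asymp\|\psi_{p,a}\|_x\|\psi_{p,a+1}\|_x$. Letting $x\rightarrow p$ gives part~2.

In part~3, the solutions $\psi_{p,a}$ and $\psi_{q,b+1}$ are proportional by~\eqref{eqn:striplabels}. Points of the strip far out toward their common end lie in both $\Gamma_I(p,a)$ and $\Gamma_I(q,b+1)$, and there $S_{p,a}=S_{q,b+1}+Z$. Now~\eqref{eqn:size} gives the first relation. The second follows by interchanging $(p,a)$ and $(q,b)$.

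Finally, suppose that only two colors occur at $p$. By part~2 they alternate. Put $u=\psi_{p,0}$ and $v=\psi_{p,1}$, and fix $\phi\in I$. Each point of a small circle around $p$ lies in some $U_\theta(p,a)$ with $\theta$ close to $\phi$. As above, $u'/u$ and $v'/v$ are asymptotic there to the two values of $\zeta\sqrt Q$. By compactness,
\[
\frac{4Qu^2v^2}{(u\wedge v)^2}\rightarrow1
\]
uniformly on the circle. This contradicts the maximum principle, because the left hand side is entire in $x$ and vanishes at $p$.
\end{proof}

By parts~1 and~2 and Cramer's rule, there is an element $\sigma_{p,a}\in\mathcal{A}_I$ such that
\begin{equation}\label{eqn:sigma}
\psi_{p,a-1}\doteq\psi_{p,a+1}+\sigma_{p,a}\psi_{p,a}.
\end{equation}
It is zero exactly when $(p,a-1)$ and $(p,a+1)$ have the same color in $I$.

\subsection{Crossing a wall}

Let $\theta_0$ be a wall, with adjacent chambers $I^-<\theta_0<I^+$ and labels $l^\pm=l_{I^\pm}$. The following is a weak form of the connection formulas of exact WKB analysis~\cite{Voros}, valid for zeros of any order.

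\begin{lemma}\label{lem:wall}
In terms of the solutions attached to $I^-$, the solution $u_{l^+(p,a)}$ is proportional to
\[
\psi_{p,a}+\Sigma\,\psi_{p,a+1},\qquad \Sigma=\sum_{\ell>0}f_\ell\exp(-2\ell e^{i\theta_0}\zeta),
\]
where the sum is finite and $f_\ell\in\mathcal{A}_{I^-}$. If $\gamma_{p,a}(\theta_0)$ is not a saddle connection, then $\Sigma=0$. If $(p,a)$ faces $(q,b)$ at $\theta_0$ along a saddle connection of length $L$, then only $\ell\geq L$ occur, and $f_L\doteq\sigma_{q,b}$. The same statement holds with $I^-$ and $I^+$ interchanged and $a+1$ replaced by $a-1$.
\end{lemma}

\begin{proof}
If there is no saddle connection, the label does not change. Otherwise, Lemma~\ref{lem:thin} and~\eqref{eqn:striplabels} give $l^+(p,a)=l^+(q,b-1)$. Continue the saddle connection by $\gamma_{q,b-1}(\theta_0)$, and repeat this step whenever a zero is reached. The resulting path is a geodesic, so it meets only finitely many zeros. We argue by induction on their number.

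By induction, $u_{l^+(p,a)}$ is proportional to $\psi_{q,b-1}+\Sigma_1\psi_{q,b}$, where $\Sigma_1$ has the stated form. By~\eqref{eqn:sigma}, it is proportional to
\[
\psi_{q,b+1}+(\sigma_{q,b}+\mu\Sigma_1)\psi_{q,b}
\]
for a unit $\mu$. Lemma~\ref{lem:thin} and Proposition~\ref{prop:frames}(3), with $Z=Le^{i\theta_0}$, now give the claim with $\Sigma\doteq e^{-2\zeta Z}(\sigma_{q,b}+\mu\Sigma_1)$.

For the last statement, use $l^-(p,a)=l^-(q,b+1)$ and the strip $U_\theta(p,a-1)$ for $\theta$ just above $\theta_0$, whose period is $-Le^{i\theta_0}$.
\end{proof}

In either version, $\Sigma$ is exponentially small for $\phi$ near $\theta_0$, and $\Sigma\neq0$ exactly when $(p,a)$ changes color at the wall.

\section{Coincidences between subdominant solutions}
\label{sec:coincidences}

\subsection{Equivalent prongs}

\begin{definition}
Two zeros $p$ and $p'$ are \emph{twins} if $\log\|u\|_p-\log\|u\|_{p'}=o(r)$, uniformly in the nonzero solution $u$ and locally uniformly in $\phi\in\mathbb{R}$.
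\end{definition}

This is an equivalence relation. In particular, the next two lemmas apply when $p=p'$.

\begin{lemma}\label{lem:persist}
Let $p$ and $p'$ be twins. If $(p,a)$ and $(p',a')$ have the same color in one chamber, then they have the same color in every chamber.
\end{lemma}

\begin{proof}
Suppose that the colors agree in $I^-$, and use superscripts to indicate the chamber. The chordal distance $\delta_p(u,v)=|u\wedge v|/(\|u\|_p\|v\|_p)$ is a metric on lines of solutions, and $\delta_{p'}=e^{o(r)}\delta_p$. By Lemma~\ref{lem:wall}, both $\delta_p(\psi^-_{p,a},\psi^+_{p,a})$ and $\delta_p(\psi^-_{p',a'},\psi^+_{p',a'})$ are exponentially small for $\phi$ near $\theta_0$. By the triangle inequality, so is $\psi^+_{p,a}\wedge\psi^+_{p',a'}$. This function belongs to $\mathcal{A}_{I^+}$, since $p$ and $p'$ are twins. It therefore vanishes by Lemma~\ref{lem:watson}. The passage from $I^+$ to $I^-$ is the same.
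\end{proof}

\begin{definition}
We write $(p,a)\sim(p',a')$ if $p$ and $p'$ are twins and the two prongs have the same color in one, hence every, chamber. A prong is \emph{constant} if its color is independent of the chamber. The prong $(p,a)$ is \emph{null} if $(p,a-1)\sim(p,a+1)$, that is, if $\sigma_{p,a}=0$.
\end{definition}

Equivalent prongs satisfy $\psi_{p,a}\doteq\psi_{p',a'}$ in every chamber. The next lemma is the key step. It shows that a coincidence which survives a change of color spreads to the neighboring prongs.

\begin{lemma}\label{lem:spread}
Suppose that $(p,a)\sim(p',a')$ and that these prongs change color at a wall $\theta_0$. Then $(p,a+1)\sim(p',a'+1)$ and $(p,a-1)\sim(p',a'-1)$. Moreover, the sums $\Sigma$ and $\Sigma'$ given by Lemma~\ref{lem:wall} for the two prongs satisfy $\Sigma\doteq\Sigma'$.
\end{lemma}

\begin{proof}
Work in $I^-$. Since $p$ and $p'$ are twins, we can write
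\[
\psi_{p',a'}=\mu\psi_{p,a},\qquad \psi_{p',a'+1}=\mu'\psi_{p,a+1}+\nu\psi_{p,a}
\]
with units $\mu,\mu'$ and $\nu\in\mathcal{A}_{I^-}$. The two prongs also have the same color in $I^+$, so $\psi_{p,a}+\Sigma\psi_{p,a+1}$ and $\psi_{p',a'}+\Sigma'\psi_{p',a'+1}$ are proportional. This means that
\[
\mu'\Sigma'=\mu\Sigma+\nu\Sigma\Sigma'.
\]
Both sums are nonzero. The largest $\ell$ occurring in $\Sigma\Sigma'$ exceeds every $\ell$ occurring in $\Sigma$ or $\Sigma'$. By the independence of exponentials, $\nu=0$. Thus $(p,a+1)\sim(p',a'+1)$ and $\Sigma\doteq\Sigma'$. The same computation in $I^+$ gives $(p,a-1)\sim(p',a'-1)$.
\end{proof}

\subsection{Null prongs and elementary solutions}

\begin{proposition}\label{prop:null}
If there is a null prong, then every $P_t$ is elementary.
\end{proposition}

\begin{proof}
We use four rules.
\begin{enumerate}
\item[(a)] \emph{At every zero, some prong is not null.} This follows from Proposition~\ref{prop:frames}(4).
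\item[(b)] \emph{A nonconstant neighbor of a null prong is null.} Apply Lemma~\ref{lem:spread} to $(p,a-1)\sim(p,a+1)$.
\item[(c)] \emph{If $(p,a)$ is null and nonconstant, then $(p,a+1)$ is constant.} Otherwise $(p,a+1)$ is null by~(b), and $(p,a+2)\sim(p,a)$ is nonconstant. Repeating this, we find that all prongs at $p$ are null, contrary to~(a).
\item[(d)] \emph{A prong facing a constant prong is null.} Otherwise $f_L\neq0$ in Lemma~\ref{lem:wall}, and the constant prong would change color.
\end{enumerate}

Call a prong \emph{good} if it is constant and not null. By~(a), some null prong has a neighbor which is not null. This neighbor is good by~(b). Let $A$ be its color.

Now let $(p,0)$ be any good prong of color $A$, and let $q$ be joined to $p$ by a saddle connection. Number the prongs at $q$ so that $(p,i)$ faces $(q,i)$ for every integer $i$. Rule~(d), applied in both directions, shows that $(q,0)$ is null and nonconstant. By~(c), the prong $(q,1)$ is constant. Its color is $A$, since Lemma~\ref{lem:thin} and~\eqref{eqn:striplabels} provide a chamber in which it has the same label as $(p,0)$.

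We continue by applying~(d) repeatedly. Since $(q,1)$ is constant, $(p,1)$ is null, and so $(p,2)\sim(p,0)$ is constant. Then $(q,2)$ is null, and so $(q,3)\sim(q,1)$ is constant. By induction, all $(p,2i)$ and $(q,2i+1)$ are constant of color $A$, and all $(q,2i)$ are null. By~(a), one of the prongs $(q,2i+1)$ is good.

The saddle connections connect all the zeros. Hence, at every zero, one of any two consecutive prongs has color $A$. Applying this to the boundaries of the half planes, we see that one of any two consecutive labels has color $A$. Consecutive labels never have the same color, so $N$ is even and $A$ consists of every second label. The result follows from Lemma~\ref{lem:elementary}.
\end{proof}

\subsection{The quotient differential}

For the rest of this section, assume that some $P_t$ is not elementary. Then there are no null prongs. By Lemma~\ref{lem:wall}, a prong changes color whenever its trajectory is a saddle connection. Every prong faces some other prong, so none is constant.

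\begin{lemma}\label{lem:transport}
Suppose $(p,a)\sim(p',a')$. Then $(p,a+i)\sim(p',a'+i)$ for every integer $i$. If $(p,a)$ faces $(q,b)$ at $\theta_0$, then $(p',a')$ faces a prong $(q',b')\sim(q,b)$ at $\theta_0$, and the two saddle connections have the same length.
\end{lemma}

\begin{proof}
The first assertion follows by iterating Lemma~\ref{lem:spread}. For the second, the same lemma gives $\Sigma\doteq\Sigma'\neq0$. Since no prong is null, the smallest $\ell$ occurring in each sum is the length of the corresponding saddle connection. So $(p',a')$ faces some $(q',b')$ at $\theta_0$, and the lengths agree.

Let $I_i$ be the chamber just below the wall $\theta_0-\pi i$. Apply Proposition~\ref{prop:frames}(3) to the two strips provided by Lemma~\ref{lem:thin}, which have equal periods. We obtain, in $I_i$,
\[
\psi_{q,b+i}\doteq\psi_{q',b'+i},\qquad \psi_{q,b+i+1}\doteq\psi_{q',b'+i+1}.
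\]
Write a nonzero solution as $u=\xi_0\psi_{q,b+i}+\xi_1\psi_{q,b+i+1}$. By parts~1 and~2 of Proposition~\ref{prop:frames}, both $\log\|u\|_q$ and $\log\|u\|_{q'}$ equal $\log(|\xi_0|+|\xi_1|)+o(r)$ on $\widehat{I_i}$, uniformly in $u$. The intervals $\widehat{I_i}$ cover $\mathbb{R}$. Hence $q$ and $q'$ are twins, and $(q,b)\sim(q',b')$.
\end{proof}

\begin{proposition}\label{prop:quotient}
There are a polynomial $R$ and a monic polynomial $Q_*$, of degree $n-2$ and with at least two distinct zeros, such that $Q=Q_*(R)R'^2$. Thus $n\geq4$ and $N=n\deg R$. Moreover:
\begin{enumerate}
\item The zeros of $Q$ are the preimages under $R$ of the zeros of $Q_*$.
\item The map $R$ sends a $\theta$-trajectory with label $l$ to one with label $l\bmod n$.
\item In every chamber, equivalent prongs have labels congruent modulo $n$.
\item Labels congruent modulo $n$ have the same color.
\end{enumerate}
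\end{proposition}

\begin{proof}
Fix $\theta$ which is not a wall. The height of $U_\theta(p,a)$ is the least value of $L\sin(\theta_0-\theta)$, taken over saddle connections $\gamma_{p,a}(\theta_0)$ of length $L$ with $\theta<\theta_0<\theta+\pi$. It is infinite if there are none, and in a strip it is attained only by the diagonal. Suppose $(p,a)\sim(p',a')$. By Lemma~\ref{lem:transport}, the map $S_{p',a'}^{-1}\circ S_{p,a}$ is then an isometry from $U_\theta(p,a)$ onto $U_\theta(p',a')$, and it takes each boundary ray to the ray of an equivalent prong.

Let $X$ be the quotient of the plane by these identifications. No strip $U_\theta(p,a)=U_\theta(q,b)$ is identified with itself by a half turn, since $(q,b)$ has the color of $(p,a+1)$ and so is not equivalent to $(p,a)$. The space $X$ has one ray for each class of prongs. The ray of the class of $(p,a)$ has the image of $U_\theta(p,a)$ on its left and the image of $U_\theta(p,a-1)$ on its right. There is one vertex for each orbit of the shift $a\mapsto a+1$ on classes of prongs. An orbit of size $M$ gives cone angle $M\pi$, and $M\geq3$ by Proposition~\ref{prop:frames}(4).

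Thus $X$ is a Riemann surface with a holomorphic quadratic differential vanishing exactly at the vertices. The projection $R:\mathbb{C}\rightarrow X$ is holomorphic, proper and surjective, and it pulls this differential back to $Q\,dx^2$. It follows that $X$ is noncompact, is not hyperbolic, and has one end. Hence $X\cong\mathbb{C}$ and $R$ is a polynomial. The differential is $Q_*(w)\,dw^2$ with $Q_*$ entire, and $Q=Q_*(R)R'^2$ shows that $Q_*$ is a polynomial. The image of a diagonal is a saddle connection, so $Q_*$ has at least two distinct zeros.

Scale $w$ so that $Q_*$ is monic and $R$ has positive leading coefficient. Then parts~1 and~2 hold. Equivalent prongs have the same image under $R$ for the chosen $\theta$, and hence for all $\theta$ by continuity of the initial directions. This gives part~3. Finally, the half planes with labels $l,l+1$ and $l+n,l+n+1$ have the same image by part~2. Their corresponding prongs are therefore equivalent, which gives part~4.
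\end{proof}

\section{Zeros of spectral determinants}
\label{sec:zeros}

\subsection{Expansion in exponentials}

We continue to assume that some $P_t$ is not elementary, and we let $n$ be as in Proposition~\ref{prop:quotient}. Fix labels $j$ and $k$, a chamber $I$, and $\theta\in I$. In the graph of zeros and strips, consider the paths from a zero having a prong with label congruent to $j$ modulo $n$ to a zero having a prong with label congruent to $k$. Let $m$ be the least length of such a path.

\begin{lemma}\label{lem:expansion}
Up to a nonvanishing holomorphic factor, $D_{jk}(P_t)$ is a finite sum $\sum f_Ze^{\zeta Z}$ with $f_Z\in\mathcal{A}_I$. If $j\not\equiv k\pmod n$, this sum is nonzero. If $m\geq1$, it has at least two nonzero terms.
\end{lemma}

\begin{proof}
Choose a shortest path $p_0,\dots,p_m$. For $1\leq i\leq m$, write its $i$th strip as $U_\theta(p_{i-1},a_{i-1})=U_\theta(p_i,b_i)$, with period $Z_i$. Let $(p_0,b_0)$ and $(p_m,a_m)$ have labels congruent to $j$ and $k$. By Proposition~\ref{prop:quotient}(4), we may replace $D_{jk}$ by $\psi_{p_0,b_0}\wedge\psi_{p_m,a_m}$.

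If $m=0$, this is an element of $\mathcal{A}_I$. It can vanish only if the two prongs are equivalent, and then $j\equiv k\pmod n$.

Suppose $m\geq1$, and abbreviate $[b,a]_i=\psi_{p_i,b}\wedge\psi_{p_i,a}\in\mathcal{A}_I$. Expand $\psi_{p_0,b_0}$ in the basis $\psi_{p_0,a_0},\psi_{p_0,a_0+1}$. Cross the first strip by Proposition~\ref{prop:frames}(3), expand in the basis $\psi_{p_1,a_1},\psi_{p_1,a_1+1}$, and continue. We obtain a sum of the stated form, with exponents $\pm Z_1\pm\dots\pm Z_m$. Since $\Im(e^{-i\theta}Z_i)>0$, each of the exponents $\sum Z_i$ and $-\sum Z_i$ arises from only one choice of signs. Up to units, their coefficients are
\[
\prod_{i=0}^m[b_i,a_i]_i
\qquad\text{and}\qquad
[b_0,a_0+1]_0\,[b_m+1,a_m]_m\prod_{i=1}^{m-1}[b_i+1,a_i+1]_i.
\]

We check that no factor vanishes. If a factor with $i=0$ vanished, then $(p_0,b_0)$ would be equivalent to a prong bounding the first strip. By~\eqref{eqn:striplabels}, the zero $p_1$ would have a prong with label congruent to $j$, contrary to minimality. The case $i=m$ is the same.

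If a factor with $0<i<m$ vanished, then Lemma~\ref{lem:transport} would give $(p_i,b_i)\sim(p_i,a_i)$, and hence $(p_{i-1},a_{i-1})\sim(p_{i+1},b_{i+1})$. By repeated use of that lemma, the path $p_{i+1},\dots,p_m$ could be copied to a path of the same length starting at $p_{i-1}$. It would end at a zero with a prong equivalent to $(p_m,a_m)$. This gives a path of length $m-2$, again contrary to minimality.
\end{proof}

\begin{proposition}\label{prop:count}
Suppose $k-j\not\equiv0,\pm1\pmod n$. Then, for fixed large $\rho_0$, the number of zeros of $D_{jk}(P_t)$ with $\rho_0<|\tau|\leq\rho$ is asymptotic to $\kappa\rho^{\alpha N/2}$ for some $\kappa>0$.
\end{proposition}

\begin{proof}
List the zeros on the $\zeta$-surface, with multiplicity, as $\zeta_\nu$. Take Laplacians in Lemma~\ref{lem:watson}(2) and use Lemma~\ref{lem:expansion}. On each sector $\phi\in\widehat{I}$, we obtain the weak convergence
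\[
\frac1T\sum_\nu\delta_{\zeta_\nu/T}\rightarrow\frac1{2\pi}\Delta\max_{f_Z\neq0}\Re(\zeta Z).
\]
The limit is a nonnegative combination of length measures on finitely many rays. These sectors cover the surface, so the limits patch together. The resulting measure is invariant under the rotation corresponding to one turn of $\tau$.

Apply Lemma~\ref{lem:crossing} to $Q_*$. By parts~1 and~2 of Proposition~\ref{prop:quotient}, there is a chamber $I$ for which $m\geq1$. There the convex hull of the exponents is not a point. Its support function cannot be linear on an interval of directions of length greater than $\pi$, so the limit measure is nonzero.

Choose a sector corresponding to one turn of $\tau$, with boundary rays of limit measure zero. The number of zeros in this sector with $T/2<|\zeta|\leq T$ is asymptotic to a positive multiple of $T$. It remains to sum over dyadic ranges and use $|\zeta|=|\tau|^{\alpha N/2}$.
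\end{proof}

Parts~1 and~2 of Theorem~\ref{thm:main} follow from Proposition~\ref{prop:quotient}(4) and the independence of $Y_l$ and $Y_{l+1}$. Part~3 follows from Proposition~\ref{prop:count}. In particular, the colors are exactly the residue classes modulo $n$, so $n$ does not depend on the chosen end.

\subsection{The case of four colors}

The last assertion of Theorem~\ref{thm:main} requires a global argument. Let $\mathcal{X}$ be the space of tuples $(w_l)_{l\in\mathbb{Z}/N\mathbb{Z}}$ in $\mathbb{CP}^1$ which satisfy $w_l\neq w_{l+1}$ and take at least three values, modulo $PGL_2(\mathbb{C})$. We need a theorem of Bakken~\cite{Bakken}, in the form given in~\cite{Allegretti}, Section~4.1. It states that $\mathcal{X}$ is a possibly non-Hausdorff complex manifold, and that the map $\mathcal{P}\rightarrow\mathcal{X}$ sending $P$ to the configuration of lines $\mathbb{C}Y_l$ is a local biholomorphism.

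\begin{proposition}
If $n=4$, then $N=4$.
\end{proposition}

\begin{proof}
The configurations with $w_{l+4}=w_l$ form a one-dimensional submanifold of $\mathcal{X}$. By normalizing three consecutive distinct points, we see that the cross ratio of $w_0,\dots,w_3$ is a local coordinate on it. By Bakken's theorem, the equations $D_{l,l+4}=0$ define a smooth analytic curve in $\mathcal{P}$ on which
\[
\chi=\frac{D_{01}D_{23}}{D_{12}D_{03}}
\]
is a local coordinate with values in $\mathbb{C}^*$. This curve contains the closure of the image of $C$, which is therefore smooth. Replace $C$ by this closure. Then every puncture is an end, and $d\log\chi$ is a holomorphic form without zeros.

At any end, $Q_*$ has two simple zeros, so $(p,a)\sim(p,a+3)$ for every prong. Take a strip $U_\theta(p,a)=U_\theta(q,b)$ with period $Z$. The prongs $(p,a)$, $(q,b+2)$, $(p,a+1)$, $(p,a+2)$ represent the four colors in cyclic order. Proposition~\ref{prop:frames} gives
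\[
\chi^{\pm1}\doteq\frac{(\psi_{p,a}\wedge\psi_{q,b+2})(\psi_{p,a+1}\wedge\psi_{p,a+2})}{(\psi_{q,b+2}\wedge\psi_{p,a+1})(\psi_{p,a}\wedge\psi_{p,a+2})}\doteq e^{-2\zeta Z}.
\]
Such a relation holds in every chamber. Hence the maximum of $|\log|\chi||$ on $|\tau|=\rho$ is comparable to $\rho^{\alpha N/2}$. Since $\log|\chi|$ is harmonic, $\alpha N/2$ is a positive integer and $d\log\chi$ has a pole of order $1+\alpha N/2$ at the end.

A meromorphic form on a compact curve has degree at least $-2$. It follows that $C\cong\mathbb{C}$ and $\alpha=2/N$. The coefficients $c_i$ are now polynomials of degree at most $2(d-i)/N<2$, with equality in the first bound only if $d-i=N/2$. Thus
\[
Q=x^{N/2-2}(x^{N/2}+c),\qquad c\neq0.
\]
If $N>4$, this polynomial has $N/2+1$ distinct zeros. But by Proposition~\ref{prop:quotient}(1), it has at most $2\deg R=N/2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

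\subsection{Pencils and algebraic eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
The eigenvalues are the zeros of $D_{0,N/2}$ on the algebraic family $\lambda\mapsto P(\cdot,\lambda)$. If $N/2\equiv\pm1\pmod n$, then doubling shows that $n$ divides $2$, which is impossible. So either $N/2\equiv0\pmod n$ and every $\lambda$ is an eigenvalue, or Proposition~\ref{prop:count} applies with $\tau=\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
It suffices to show that $W^2$ is not elementary. If $y=fe^g$ were a solution, then the rational function $v=y'/y$ would satisfy $v'+v^2=W^2$. Expanding at infinity gives $v=\pm W-m/(2z)+O(z^{-2})$. Hence $\deg f=-m/2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
In part~1, suppose that some member is not elementary. By Theorem~\ref{thm:main}, the number $n$ divides $\gcd(k-j,N)$. Since $j\neq k$, we have $n<N$, and so $n\geq5$. This is a contradiction.

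For part~2, let $y$ be any solution of $y''=Py$, and put $v=y'-Wy$ and $\widetilde{y}=y-2zv$. Then
\[
v'=(W/z)y-Wv,\qquad \widetilde{y}'=-v-W\widetilde{y}.
\]
Differentiating once more and using that $W$ is even, we find
\[
\widetilde{y}''=(W^2-W'-W/z)\widetilde{y}=P(-z)\widetilde{y}.
\]
Since $W(0)=0$, we also have $\widetilde{y}(0)=y(0)$ and $\widetilde{y}'(0)=-y'(0)$. Therefore every solution satisfies
\[
y(-z)=\big(1+2zW(z)\big)y(z)-2zy'(z).
\]
A solution decaying in $\mathscr{S}_l$ thus decays in the opposite sector $\mathscr{S}_{l+N/2}$ as well. As $N/2=2m+1$ is odd, a solution decaying in every second sector would decay in two adjacent sectors, and so would be zero. By Lemma~\ref{lem:elementary}, $P$ is not elementary. The stated pencil is the case $W=z^4+\lambda z^2$.
\end{proof}

\end{document}
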